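# A short proof that unimodal renormalization has periodic points of every combinatorial type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens proved that, for every real critical exponent $\alpha>1$, the renormalization operator on unimodal maps has periodic points of every combinatorial type. We deduce this from one application of the Schauder–Tychonoff theorem on an explicit compact convex set. A pull-back on a polytope of interval configurations imposes the combinatorics. The upper a priori bound is a single inequality, $\hat L\le\frac23L+\log 8\alpha$, valid for all combinatorial types.

## 1. The theorem and its background

Fix $\alpha>1$. We use the definitions of Martens [M, §§1–2]. Let $Q_t(x)=-2t|x|^\alpha+2t-1$. Let $\mathcal U$ be the set of maps $F=\phi\circ Q_t$, where $t\in[0,1]$ and $\phi$ is an increasing $C^2$ diffeomorphism of $[-1,1]$.

A *cycle* of $F$ is a family of closed intervals $S_1,\dots,S_q$, $q\ge2$, with disjoint interiors, such that:

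- $S_q=[-|p|,|p|]$, where $p\in(-1,1)$ is an expanding fixed point of $F^q$;
- $F$ maps $S_j$ monotonically onto $S_{j+1}$ for $j<q$;
- $F(S_q)\subset S_1$ and $F(p)\in\partial S_1$.

Its *type* is the permutation $S_j\mapsto S_{j+1 \bmod q}$ of these intervals, ordered along the line. This is a *unimodal permutation*: a cyclic permutation of a finite ordered set which first increases and then decreases.

Let $\mathcal U_\sigma$ be the set of maps with a cycle of type $\sigma$. For $F\in\mathcal U_\sigma$, take the cycle of type $\sigma$ with the smallest $S_q$ and put
$$\mathcal R_\sigma F(x)=-p^{-1}F^q(-px).$$
The renormalization operator equals $\mathcal R_\sigma$ on $\mathcal U_\sigma$ when $\sigma$ is prime, that is, when $\mathcal R_\sigma$ does not factor into shorter renormalizations.

**Theorem.** *Let $N=\mathbb Z/m\mathbb Z$ with $m\ge1$, or let $N=\mathbb Z$. For any unimodal permutations $(\sigma_n)_{n\in N}$ there are maps $F_n=\phi_n\circ Q_{t_n}\in\mathcal U_{\sigma_n}$, with $\phi_n$ real analytic, such that*
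$$\mathcal R_{\sigma_n}F_n=F_{n+1}\qquad(n\in N).$$

For $N=\mathbb Z/m\mathbb Z$ and prime $\sigma_n$, this gives the main theorem of [M]. For $m=1$ it gives [M, Theorem 2.2].

### Previous results

Lanford [L] and Campanino–Epstein [CE] constructed the period-doubling fixed point for $\alpha=2$. Epstein treated all $\alpha>1$, first for period doubling [E1, E2] and then for a special family of $p$-tupling combinatorics [E3]. Sullivan's theory [S] covers all periodic combinatorics when $\alpha$ is an even integer. Cruz–Smania [CS] and Gorbovickis–Yampolsky [GY] prove hyperbolicity results for $\alpha$ close to an even integer.

To my knowledge, Martens' proof is the only previous one that covers all exponents and all combinatorics. It lifts renormalization to a Banach space of infinite chains of diffeomorphisms and develops a composition theory for these chains. A degree argument gives fixed points of finite-dimensional truncations. A multi-stage argument by contradiction bounds them uniformly, and a limit is then taken.

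### What is new

The contribution is the proof. It uses no chains, truncations, degree computation or kneading theory, and it quotes no result from dynamics. It rests on two choices.

1. We rescale by the largest symmetric interval that contains no non-central interval of the cycle. The inverse of the diffeomorphic part then always lives on $(-1,1)$. The a priori bound becomes a one-step inequality for one number, the critical value (§4).
2. We never locate the renormalizable maps. The cycle is an additional unknown, updated by a pull-back that preserves an explicit polytope (§3).

The case $N=\mathbb Z$ needs no extra work. Neither does analyticity, which is remarked on without proof in [M, §6]. Unlike Martens' purely real argument, ours uses some classical complex analysis.

Several ingredients are borrowed. Applying Schauder–Tychonoff to inverse branches that are Pick (Herglotz) functions is Epstein's idea [E1, E3]. The pull-back is a variant of the real Thurston algorithm [MS, Ch. II]. Winckler [W] uses a related modification of that algorithm to find Lorenz renormalization fixed points numerically. Lemmas 4 and 5 adapt the classical shortest-interval argument [S], [MS, Ch. VI].

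## 2. Standard tools

Put
$$J=(-1,1),\qquad \theta=\frac{(8\alpha)^3-1}{(8\alpha)^3+1},\qquad D=\Big(\frac{1+\theta}{1-\theta}\Big)^2,\qquad c=\frac1{2\alpha D}.$$

Call a real function $h$ on an open interval $U$ a *Pick map* if it extends holomorphically to $\mathbb C_U=U\cup(\mathbb C\setminus\mathbb R)$ and takes non-real values at non-real points. Thus $h$ or $-h$ is a nonconstant Pick function in the usual sense [Do]. We use four classical facts.

**(P1)** Pick maps have nonvanishing derivative on $U$ and are closed under composition. They include real Möbius maps with no pole in $U$, and $y^{1/\alpha}$ on $(0,\infty)$. The increasing Pick maps on $U$, together with the constants, form a convex cone.

**(P2)** Give an interval $U=(y,z)\ne\mathbb R$ the hyperbolic metric $\big(\frac1{x-y}+\frac1{z-x}\big)dx$, and write $|I|_U$ for the length of $I$ in this metric. A Pick map $U\to V$ does not expand these metrics. This is the Schwarz lemma for $\mathbb C_U\to\mathbb C_V$.

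**(P3)** A Pick map on $J$ satisfies $|h'(x)|\le D|h'(y)|$ for $x,y\in[-\theta,\theta]$. Indeed, the Nevanlinna representation gives $|h'(x)|=\int(1-tx)^{-2}\,d\mu(t)$ for a positive measure $\mu$ on $[-1,1]$.

**(P4)** Let $K$ consist of the constant $1$ and all increasing Pick maps $u:J\to(0,\infty)$ with $u(0)=1$. Then $K$ is a compact convex subset of $C(J)$, with the topology of locally uniform convergence. Indeed, the extensions omit $(-\infty,0]$, so Montel's theorem applies. A limit is either $1$ or a nonnegative increasing Pick map, and the latter is positive because $J$ is open.

We use the fixed point theorem in the following form.

**Lemma 1.** *Let $\mathcal A,\mathcal B$ be nonempty compact convex sets in metrizable locally convex spaces. Let $T:\mathcal A\times\mathcal B\to\mathcal B$ be continuous, let $Z=\{(y,X):T(y,X)=X\}$, and let $R:Z\to\mathcal A$ be continuous. Then $R(y,X)=y$ for some $(y,X)\in Z$.*

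*Proof.* Dugundji's theorem [Du] says that a continuous map from a closed subset of a metric space into a nonempty convex subset of a locally convex space extends continuously to the whole space, with values in the same set. Extend $R$ to $\mathcal A\times\mathcal B$ in this way. Then $(R,T)$ is a continuous self-map of a compact convex set, so it has a fixed point by the Schauder–Tychonoff theorem [T]. ∎

## 3. Maps and configurations

We first build a unimodal map from a shape $u$, a critical value $v$, and a ratio $a$ that prescribes the image $av$ of the critical value.

**Lemma 2.** *To each $(u,v,a)\in K\times(0,\theta]\times[-1,0]$ one can assign, continuously, a decreasing Pick map $\psi:J\to(-\infty,1)$ with*
$$\psi(v)=0,\qquad\psi(av)=v^\alpha,$$
*in such a way that $\psi=1-u/u(v)$ whenever this function takes the value $v^\alpha$ at $av$.*

*Proof.* Let $\psi_0=1-u/u(v)$ and $\psi_*=1-u_*/u_*(v)$, where $u_*(x)=\frac{1+x}{1-x}$. Both functions are less than $1$ and vanish at $v$. Also
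$$\psi_*(av)\ge\psi_*(0)=\frac{2v}{1+v}>v^\alpha.$$
If $\psi_0(av)\ge v^\alpha$, let $\psi$ be the unique convex combination of $0$ and $\psi_0$ with $\psi(av)=v^\alpha$. If $\psi_0(av)\le v^\alpha$, use $\psi_0$ and $\psi_*$ instead. Both rules are continuous, and both give $\psi_0$ in the case of equality. By (P1), $\psi$ is a decreasing Pick map. ∎

Given $\psi$, the function $g=\psi^{1/\alpha}$ is a decreasing homeomorphism of $(-1,v]$ onto an interval $[0,b)$ with $b\le1$. It is a Pick map on $(-1,v)$. The maps $\pm g$ are the inverse branches of the even map
$$f:(-b,b)\to(-1,v],\qquad f(x)=\psi^{-1}(|x|^\alpha),$$
which satisfies $f(0)=v$ and $f(v)=av$.

Now fix a unimodal permutation $\sigma$ of $q$ elements, with order $\prec$. Label the elements $1,\dots,q$ so that $1$ is the largest and $\sigma(j)=j+1 \bmod q$. Then $\sigma$ increases on $\{j\preceq q\}$ and decreases on $\{j\succeq q\}$. The element $2$ is the smallest, because $\sigma$ takes its minimum at an extreme element and has no fixed point.

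For $1\le j<q$, let $\varepsilon_j=1$ if $j\succ q$ and $\varepsilon_j=-1$ if $j\prec q$. Put
$$s=\prod_{j<q}(-\varepsilon_j),\qquad \eta=\min\{1/q,\ c^{\,q/(\alpha-1)}\}.$$

Let $\mathcal X$ be the set of tuples $X=(X_1,\dots,X_q)$ of closed intervals in $[-1,1]$ satisfying:

- **(C1)** $\max X_i\le\min X_j$ whenever $i\prec j$;
- **(C2)** $1\in X_1$ and $0\in X_q$;
- **(C3)** $|X_j|\ge\eta\,c^{\,q-j}$ for all $j$, where $|\cdot|$ is Euclidean length.

These are linear inequalities in the endpoints, so $\mathcal X$ is a compact convex polytope. It is nonempty, since intervals of length $1/q$ can be placed as required. Put $a(X)=\min X_2\in[-1,0]$. Every $X_j$ lies in $[a(X),1]$.

**The pull-back.** Take *data*
$$(u,v,X,a_+)\in K\times(0,\theta]\times\mathcal X\times[-1,0].$$
The number $a_+$ is the ratio that we want the renormalized map to have. Construct $\psi,g,f$ from $(u,v,a)$ with $a=a(X)$. Then $\gamma(x)=g(vx)/v$ is a decreasing homeomorphism of $[a,1]$ onto $[0,1]$. Define $\omega$ and $X'$ by
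$$\gamma(X_1)=[0,\omega],\qquad X_j'=\varepsilon_j\gamma(X_{j+1})\quad(j<q),\qquad X_q'=s\omega\cdot[a_+,1].$$
They depend continuously on the data.

**Lemma 3.** *We have $\omega\ge\eta$ and $X'\in\mathcal X$.*

*Proof.* For $j<q$, the interval $X_{j+1}$ lies to the left of $X_1$, so
$$\gamma(X_{j+1})\subset[\omega,1].\tag{1}$$
Hence $X_j'$ lies on the correct side of $X'_q\subset[-\omega,\omega]$. If $i\prec j\prec q$, then $i+1\prec j+1$ and $-\gamma$ is increasing. If $q\prec i\prec j$, then $j+1\prec i+1$ and $\gamma$ is decreasing. This proves (C1).

Condition (C2) holds because $a\in X_2$, $\gamma(a)=1$, $\varepsilon_1=1$ and $a_+\le0$.

The function $\gamma^\alpha(x)=\psi(vx)/v^\alpha$ maps $[a,1]$, of length at most $2$, onto $[0,1]$. By (P3) and the mean value theorem, $|(\gamma^\alpha)'|\ge1/(2D)=\alpha c$. Since $\gamma\le1$, it follows that $|\gamma'|\ge c$ on $[a,1)$. This gives (C3) for $j<q$. Finally,
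$$\omega^\alpha\ge c\,|X_1|\ge\eta\,c^{\,q}\ge\eta^\alpha,$$
so $|X'_q|\ge\omega\ge\eta$. ∎

## 4. Renormalization and the a priori bound

Throughout this section, assume that the data satisfy $X'=X$. Put $I_j=vX_j$, $w=v\omega$ and $g_j=\varepsilon_jg$. Then
$$g(I_1)=[0,w],\qquad I_j=g_j(I_{j+1})\quad(j<q),\qquad I_q=sw\cdot[a_+,1].\tag{2}$$
In particular, $f(I_j)=I_{j+1}$ for $j<q$.

We also have $a<0$. For $q\ge3$ this holds because $X_2$ lies to the left of $X_q\ni0$. For $q=2$ we have $s=-1$ and $a=-\omega$.

Define the scale
$$r=\min_{j<q}\ \max_{x\in I_j}|x|.$$
By (1) and (C3), $w<r\le v$. Say that an open interval $U\subset J$ *isolates* $I_k$ if it contains $I_k$ and does not contain the whole of any other $I_j$. For example, $(-r,r)$ isolates $I_q$.

Let $G_k=g_1\circ\dots\circ g_{k-1}$, with $G_1=\mathrm{id}$.

**Lemma 4.** *If $U$ isolates $I_k$, then $G_k:U\to J$ is a well-defined Pick map, and $\psi\circ G_k<r^\alpha$ on $U$.*

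*Proof.* Let $k=1$. Choose $j<q$ attaining the minimum in the definition of $r$. Then $\psi(I_{j+1})\subset[0,r^\alpha]$. The interval $\psi(U)$ contains $0$ but does not contain $\psi(I_{j+1})$. Hence it lies below $r^\alpha$.

Let $k>1$. The interval $U$ contains $I_k$ but not $I_1$, and $I_1$ lies to the right of $I_k$ and ends at $v$. So $U\subset(-1,v)$, and $g_{k-1}$ is a Pick map on $U$. The open interval $U'=g_{k-1}(U)\subset J$ contains $I_{k-1}$. It does not contain $I_q$, since $0\notin U'$. If it contains $I_j$ with $j<q$, then $U=f(U')\supset I_{j+1}$, so $j=k-1$. Thus $U'$ isolates $I_{k-1}$, and we conclude by induction. ∎

The critical value of the renormalized map will be $\hat v=w/r$.

**Lemma 5.** *We have $\eta\le\hat v\le\theta$.*

*Proof.* First, $\hat v\ge w/v=\omega\ge\eta$.

For the upper bound, put
$$L(x)=|[0,x]|_J=\log\frac{1+x}{1-x}.$$
Choose $k$ minimizing $\ell=|I_k|_J$. Since $I_1\subset[w,v]$ and $I_q\subset[-w,w]$, we have $\ell\le L(v)-L(w)$ and $\ell\le2L(w)$. Therefore
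$$\ell\le\tfrac23L(v).$$

Let $U$ be the open $\ell$-neighbourhood of $I_k$ in the hyperbolic metric of $J$. By minimality of $\ell$, it isolates $I_k$. A Möbius map $J\to(0,\infty)$ takes $I_k$ to $[1,E]$ and $U$ to $(E^{-1},E^2)$, where $E=e^\ell$. Hence
$$|I_k|_U=\log\frac{(E-E^{-1})(E^2-1)}{(1-E^{-1})(E^2-E)}=\log\frac{(E+1)^2}{E}\le\ell+\log4.$$

By Lemma 4, $\psi\circ G_k$ maps $U$ into $(-\infty,r^\alpha)$. By (2), it maps $I_k$ onto $[0,w^\alpha]$. So (P2) gives
$$-\log(1-\hat v^\alpha)=\big|[0,w^\alpha]\big|_{(-\infty,r^\alpha)}\le\ell+\log4.$$
Since $1-\hat v^\alpha\le\alpha(1-\hat v)$, we obtain
$$L(\hat v)\le\log\frac{2\alpha}{1-\hat v^\alpha}\le\frac23L(v)+\log8\alpha.$$
Finally $L(v)\le L(\theta)=3\log8\alpha$, so $L(\hat v)\le L(\theta)$. ∎

Put $\lambda=sr$ and $G=G_q$, and define on $J$
$$\hat\psi(x)=r^{-\alpha}\,\psi\big(G(\lambda x)\big),\qquad \hat u=\frac{1-\hat\psi}{1-\hat\psi(0)}.$$
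The map $x\mapsto G(\lambda x)$ is increasing, by the choice of $s$. Lemma 4 with $U=(-r,r)$ shows that $\hat\psi$ is a decreasing Pick map $J\to(-\infty,1)$. Thus $\hat u\in K$.

By (2), $x\mapsto G(\lambda x)$ maps $[a_+\hat v,\hat v]$ onto $I_1$. Consequently
$$\hat\psi(\hat v)=0,\qquad\hat\psi(a_+\hat v)=\hat v^\alpha.\tag{3}$$

The pair $(\hat u,\hat v)$ is continuous on the set of data with $X'=X$. This is clear for $r$ and $\hat v$. For fixed $x\in J$, the value $\hat u(x)$ is continuous because each $g_j$ is evaluated inside the open interval $(-1,v)$. On the compact set $K$, pointwise convergence implies convergence.

## 5. Proof of the theorem

### Step 1. The functional equation

Let $\mathcal X_n$ and $\eta_n$ be the polytope and the constant belonging to $\sigma_n$. Note that $\eta_n\le\frac12<\theta$. We apply Lemma 1 to
$$\mathcal A=\prod_{n\in N}\big(K\times[\eta_{n-1},\theta]\big),\qquad\mathcal B=\prod_{n\in N}\mathcal X_n.$$

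A point $\big((u_n,v_n)_n,(X^n)_n\big)$ provides the data $(u_n,v_n,X^n,a(X^{n+1}))$ at each level $n$. Let the $n$-th component of $T$ be the pull-back $(X^n)'$. On $Z$, let the $(n+1)$-st component of $R$ be $(\hat u_n,\hat v_n)$. Both maps are continuous. By Lemmas 3 and 5, they take values in $\mathcal B$ and $\mathcal A$ respectively. We obtain a point with
$$(X^n)'=X^n,\qquad(\hat u_n,\hat v_n)=(u_{n+1},v_{n+1})\qquad(n\in N).$$

From now on we omit the index $n$ and mark objects of level $n+1$ with a subscript $+$. For a fixed point ($m=1$), this subscript can be ignored.

The function $1-\hat\psi$ is a multiple of $u_+$, and by (3) it equals $1$ at $v_+$. So $\hat\psi=1-u_+/u_+(v_+)$. By the second equation in (3) and the last clause of Lemma 2, $\hat\psi=\psi_+$.

Evaluating this identity at $f_+(y)$ gives $\psi(G(\lambda f_+(y)))=|\lambda y|^\alpha$. Hence, for $|y|<b_+$,
$$f(\lambda y)=G\big(\lambda f_+(y)\big),\qquad\text{and so}\qquad f^q(\lambda y)=\lambda f_+(y).\tag{4}$$
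This is the renormalization equation. It remains to match the definitions of §1.

### Step 2. The boundary fixed point

By (4), $f^q$ is injective on each of $(0,rb_+)$ and $(-rb_+,0)$. For $j<q$, the map $f^{q-j}$ sends the interior of $I_j$ onto the interior of $I_q$, which contains $0$ because $a_+<0$. Since $f$ is even, $f^q$ is not injective on the interior of $I_j$. But one of these interiors lies in $(0,r)$ or $(-r,0)$. Hence $b_+<1$, and so $b<1$ at every level.

The function $x+g(x)$ tends to $b-1<0$ as $x\to-1$. It is nonnegative at $-v$, because $g(-v)\ge g(av)=v$. So $-g$ has a fixed point $-\beta$ with $v\le\beta<b$.

Now $-g$ maps $(-1,v)$ onto $(-b,0)$, a proper subinterval with strictly larger hyperbolic metric. By (P2), $-g$ strictly contracts the metric of $(-1,v)$ at every point. Therefore
$$-\beta\text{ is the only negative fixed point of }f,\quad\text{and}\quad f'(-\beta)>1.\tag{5}$$

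The map $f$ sends $B=[-\beta,\beta]$ onto $[-\beta,v]\subset B$. Define $F(x)=f(\beta x)/\beta$ on $[-1,1]$. Since $\psi(-\beta)=\beta^\alpha$ and $\psi(\beta)\le0$, the formulas
$$t=\frac{\beta^\alpha}{\beta^\alpha-\psi(\beta)},\qquad\phi^{-1}(y)=-1+2\,\frac{\beta^\alpha-\psi(\beta y)}{\beta^\alpha-\psi(\beta)}$$
define a number $t\in(0,1]$ and an increasing analytic diffeomorphism $\phi$ of $[-1,1]$. Substitution gives $\phi^{-1}\circ F=Q_t$. Thus $F\in\mathcal U$.

### Step 3. The cycle

We work with $f|_B$, which is linearly conjugate to $F$. Put
$$p=-\lambda\beta_+,\qquad S_q=\lambda B_+,\qquad S_j=g_j(S_{j+1})\quad(j<q).$$
Since $w=rv_+\le r\beta_+<r$, we have $I_q\subset S_q\subset(-r,r)\subset B$. By Lemma 4, the intervals $S_j$ are well defined, and $f$ maps $S_j$ homeomorphically onto $S_{j+1}$ for $j<q$. Moreover $I_j\subset S_j\subset B$, the second inclusion because $g([-\beta,v])=[0,\beta]$.

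By (4) and (5), $f^q(p)=p$ and $(f^q)'(p)>1$. Also by (4), $f(S_q)\subset G(S_q)=S_1$ and $f(p)=G(p)\in\partial S_1$.

*The interiors are disjoint.* Suppose that the interiors of $S_i$ and $S_j$ meet, with $i<j$. Applying $f^{q-j}$, we may assume $j=q$. We have $S_i\not\subset S_q$, because $I_i\not\subset(-r,r)$. So the interior of $S_i$ contains $p$ or $-p$.

Then $p'=f^{q-i}(p)$ lies in the interior of $S_q$. It is a fixed point of $f^q$ with the same positive multiplier as $p$. By (4), $p'/\lambda\in(-\beta_+,\beta_+)$ is a fixed point of $f_+$ with positive derivative. Such a point is negative, contradicting (5).

So $(S_j)$ is a cycle. It has type $\sigma$, because $S_j\supset I_j$.

*It is the smallest cycle of this type.* By (4), a smaller one would give a fixed point $y$ of $f_+$ with $0<|y|<\beta_+$ such that $f_+$ maps $[-|y|,|y|]$ into itself. By (5), $y>0$. But then $f_+(0)>f_+(y)=y$, which is a contradiction.

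Hence $F\in\mathcal U_\sigma$, and (4) gives
$$\mathcal R_\sigma F(x)=-\frac{f^q(-px)}{p}=\frac{f^q(\lambda\beta_+x)}{\lambda\beta_+}=\frac{f_+(\beta_+x)}{\beta_+}=F_+(x).$$
This proves the theorem. ∎

**Remark.** The proof gives explicit bounds on the scaling ratios. We have $|F^q(0)|/F(0)=\omega$, and $\eta\le\omega\le\hat v\le\theta$. The upper bound depends only on $\alpha$.
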